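# A short local proof of Takloo-Bighash's theorem on the archimedean spinor zeta integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** For theta lifts from $\mathrm{GSO}(2,2)$ to $\mathrm{GSp}(4)$, Takloo-Bighash proved that Novodvorsky's archimedean zeta integrals, divided by the expected $L$-factor, are entire and have no common zero. His proof extracts a local identity from two global Euler products. We obtain this identity directly, by applying Fourier inversion twice. The theorem then follows from the local theory of $\mathrm{GL}(2)$, with no division into cases.

## 1. Introduction

Let $G=\mathrm{GSp}_4(\mathbb R)$, defined by $\left(\begin{smallmatrix}0&1_2\\-1_2&0\end{smallmatrix}\right)$, with similitude character $\nu$, and let $K=G\cap \mathrm O(4)$. Fix a nontrivial unitary character $\psi(x)=e^{i\kappa x}$ of $\mathbb R$, and use the self-dual measure on $\mathbb R$. Fix any quasi-character $\mu$ of $\mathbb R^\times$ and put $\chi_s=\mu|\cdot|^{s-1/2}$. Novodvorsky's integral [N] of a Whittaker function $\mathbb W$ on $G$ is
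$$
Z(s,\mathbb W)=\int_{\mathbb R^\times}\int_{\mathbb R}\mathbb W\begin{pmatrix}y&&&\\&y&&\\&&1&\\&x&&1\end{pmatrix}\mu(y)|y|^{s-3/2}\,dx\,d^\times y .
$$
For representations $\sigma_1,\sigma_2$ of $\mathrm{GL}_2(\mathbb R)$, write
$$L(s)=L(s,\sigma_1\otimes\mu)\,L(s,\sigma_2\otimes\mu).$$

Let $\mathbb A$ be the adeles of $\mathbb Q$. Let $\pi_1,\pi_2$ be cuspidal automorphic representations of $\mathrm{GL}_2(\mathbb A)$ with mutually inverse central characters and $\pi_1\not\cong\tilde\pi_2$. Their theta lift $\Pi$ is an irreducible, globally generic, cuspidal representation of $\mathrm{GSp}_4(\mathbb A)$ [HPS, R]. The main theorem of [T], Theorem 5.1 there, concerns its real component.

**Theorem A (Takloo-Bighash).** *Let $\sigma_1=\pi_{1,\infty}$ and $\sigma_2=\tilde\pi_{2,\infty}$, and let $\mathcal W$ be the $K$-finite Whittaker model of $\Pi_\infty$.*

*(i) For every $\mathbb W\in\mathcal W$, the integral $Z(s,\mathbb W)$ converges absolutely for $\operatorname{Re}s\gg0$, and $Z(s,\mathbb W)/L(s)$ extends to an entire function.*

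*(ii) For every $s_0\in\mathbb C$, there is a $\mathbb W\in\mathcal W$ for which this function is nonzero at $s_0$.*

### Previous work

The only proof of this statement that I know is the one in [T]. It runs as follows.

1. The split Bessel period of a global theta lift is unfolded into an Euler product.
2. Its local factors are studied at all places, through a zeta integral in two complex variables.
3. This product is compared with Novodvorsky's Euler product.
4. The real place is isolated using the $p$-adic results of [T0] and highly ramified twists.

The outcome is a local identity containing an unknown function of $s$. A density theorem for the cuspidal spectrum is then used to show that this function is constant for spherical principal series, and to extend the identity to all parameters [T, §5.1].

Three other approaches give related results.

- Moriyama [M] and Ishii–Moriyama [IM] evaluate $Z$ on particular vectors, one family of representations at a time, using Mellin–Barnes formulas for Whittaker functions; see also [I]. They obtain entireness and the functional equation of the global $L$-function. They also cover representations that are not theta lifts, which neither [T] nor this paper does.
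- Soudry [S2] proves meromorphic continuation and the functional equation for the archimedean integrals on $\mathrm{SO}_{2l+1}\times\mathrm{GL}_n$. These include $Z$ when the central character is trivial.
- Asgari and Shahidi [AS] obtain global entireness from functorial transfer to $\mathrm{GL}_4$, without studying $Z$.

### What is new

The new step is a direct proof of the local identity, with constant $1$ (Proposition 2). It replaces steps 1–4 and the density argument. Taylor's formula then gives holomorphy, and a bump function gives non-vanishing. The result is the following local theorem.

**Theorem B.** *Let $\sigma_1,\sigma_2$ be admissible representations of $\mathrm{GL}_2(\mathbb R)$ with the same central character $\eta$. Suppose each is either irreducible and infinite-dimensional, or of the form $\mathrm{Ind}(\mu_1\otimes\mu_2)$ with $|\mu_1/\mu_2|=|\cdot|^\rho$ and $\rho\ge0$. Then (i) and (ii) hold for the space $\mathcal W(\sigma_1,\sigma_2)$ of theta-lifted Whittaker functions defined in §3.*

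In the induced case, $L(s,\sigma_i\otimes\mu)$ means $L(s,\mu_1\mu)L(s,\mu_2\mu)$.

Theorem B is proved in §§3–5, using only the formulas for the Weil representation and two standard facts about $\mathrm{GL}_2(\mathbb R)$. Theorem A follows in §6. Section 7 contains complements. No result of [T] is used.

Both integrals in the identity were known before. The formula for the Whittaker function of a theta lift, and the unfolding in §6, go back to Howe and Piatetski-Shapiro [HPS]. Soudry [S1] used that formula to study $p$-adic integrals for $\mathrm{GSp}_4\times\mathrm{GL}_2$. The other side of the identity is the Bessel integral of [T]; for its $p$-adic counterpart see [JR].

## 2. Notation and standard facts

### The group $\mathrm{GL}_2$

Put $t(r)=\mathrm{diag}(r,1)$ and $n(u)=\left(\begin{smallmatrix}1&u\\0&1\end{smallmatrix}\right)$. Throughout, $W_i$ lies in the $\mathrm O(2)$-finite $\psi$-Whittaker model of $\sigma_i$, and $gW_i$ denotes a right translate. Put
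$$\zeta(s,W_i)=\int_{\mathbb R^\times}W_i(t(r))\chi_s(r)\,d^\times r .$$
We use the following facts [JL, §5], [J].

**(G1)** There is a $C$ such that, for every $M$, we have $W_i(t(r)k)\ll_M|r|^{-C}(1+|r|)^{-M}$ uniformly in $k\in \mathrm O(2)$.

**(G2)** The functions $\zeta(s,W_i)/L(s,\sigma_i\otimes\mu)$ are entire and, as $W_i$ varies, have no common zero.

### The orthogonal group

Let $V=M_2(\mathbb R)$, with Euclidean norm $\|\cdot\|$ and with the forms
$$q\begin{pmatrix}a&b\\c&d\end{pmatrix}=bc-ad,\qquad \langle v,v'\rangle=q(v+v')-q(v)-q(v').$$
The group
$$H=\mathrm{GSO}(V)=\mathrm{GL}_2(\mathbb R)^2/\{(z,z^{-1}):z\in\mathbb R^\times\}$$
acts by $hv=h_1v\,{}^th_2$, with similitude $\nu(h)=\det(h_1h_2)$. Put $H_y=\{h:\nu(h)=y\}$, so that $H_1=\mathrm{SO}(V)$. We write
$$W(h)=W_1(h_1)W_2(h_2).$$

In [T] the form is $\det$ and the action is $h_1vh_2^{-1}$. The substitutions $v\mapsto\mathrm{diag}(-1,1)v$ and $h_2\mapsto{}^th_2^{-1}$ convert these conventions into ours. They replace $(\pi_1,\pi_2)$ by $(\pi_1,\tilde\pi_2)$.

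For pairs $r=(r_1,r_2)$ and $u=(u_1,u_2)$, define $t(r),n(u)\in H$ componentwise. Let
$$e=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad j=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad e^*=\begin{pmatrix}0&0\\0&-1\end{pmatrix}.$$
Then
$$
\begin{gathered}
n(u)e=e,\qquad n(u)j=j+(u_1+u_2)e,\\
n(u)^{-1}e^*=\begin{pmatrix}-u_1u_2&u_1\\u_2&-1\end{pmatrix},\qquad
t(r)\begin{pmatrix}a&b\\c&d\end{pmatrix}=\begin{pmatrix}r_1r_2a&r_1b\\r_2c&d\end{pmatrix}.
\end{gathered}\tag{1}
$$
Let $N=\{n(u)\}$ and $N_0=\{n(x,-x)\}$, with measures $du_1du_2$ and $dx$. An element fixing $e$ is a pair of upper triangular matrices, so (1) shows that the stabilizer of $(e,j)$ is $N_0$.

Let $K_H=\mathrm{SO}(2)^2/\{\pm(1,1)\}$; it preserves $\|\cdot\|$. By the Iwasawa decomposition, every $h\in H$ is uniquely
$$h=z\,t(r)\,n(u)\,k,$$
with a scalar $z>0$ and $k\in K_H$. In these coordinates $\nu(h)=z^2r_1r_2$, and $dh=d^\times z\,d^\times r\,du\,dk$ is a Haar measure. The quotient measure on $N\backslash H$ is $|r_1r_2|^{-1}d^\times z\,d^\times r\,dk$. Give each $H_y$ the translate of a Haar measure on $H_1$, normalized so that $\int_H=\int_{\mathbb R^\times}\big(\int_{H_y}\big)\,d^\times y$.

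### The Weil representation

For $B$ symmetric and $x\in\mathbb R$, put
$$
U(B)=\begin{pmatrix}1_2&B\\0&1_2\end{pmatrix},\qquad
m_x=\begin{pmatrix}n(x)&0\\0&{}^tn(-x)\end{pmatrix},\qquad
w=\begin{pmatrix}1&&&\\&&&1\\&&1&\\&-1&&\end{pmatrix}.
$$
Also put $U_x=U(\mathrm{diag}(0,x))$ and $\delta(y)=\mathrm{diag}(y,1,1,y)$. Whittaker functions on $G$ satisfy
$$\mathbb W(U(B)m_xg)=\psi(B_{22}+x)\mathbb W(g).$$

The pairs $(g,h)\in G\times H$ with $\nu(g)=\nu(h)$ act on the Schwartz space $\mathcal S=\mathcal S(V^2)$ by the Weil representation $\omega$ [HK, R]. Write $\omega(g)=\omega(g,1)$ for $g\in\mathrm{Sp}_4(\mathbb R)$. Since $V$ is split, the formulas are
$$
\begin{aligned}
\omega(m_x)f(v_1,v_2)&=f(v_1,v_2+xv_1),\\
\omega(U(B))f(v_1,v_2)&=\psi\big(B_{11}q(v_1)+B_{12}\langle v_1,v_2\rangle+B_{22}q(v_2)\big)f(v_1,v_2),\\
\omega(w)f(v_1,v_2)&=\int_Vf(v_1,v)\,\psi(\langle v,v_2\rangle)\,dv,\\
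\omega(\delta(y),h)f(v_1,v_2)&=f(y\,h^{-1}v_1,\,h^{-1}v_2)\qquad(h\in H_y).
\end{aligned}\tag{2}
$$
Let $\mathcal S_0$ be the dense subspace of polynomials times $\exp(-|\kappa|(\|v_1\|^2+\|v_2\|^2)/2)$. It is stable under $\mathfrak{sp}_4$ and under the group $K\cap\mathrm{Sp}_4(\mathbb R)$, which contains $w$. Its elements are finite under this group.

## 3. The lifted Whittaker functions

For $f\in\mathcal S$ put
$$\mathbb W_{W,f}(g)=\int_{N_0\backslash H_{\nu(g)}}W(h)\;\omega(g,h)f(e,j)\,dh.\tag{3}$$
Let $\mathcal W(\sigma_1,\sigma_2)$ be the span of these functions, for all $W_1,W_2$ and all $f\in\mathcal S_0$.

**Lemma 1.** *The integral (3) converges absolutely, is continuous in $f$, and defines a Whittaker function. This function is $K$-finite if $f\in\mathcal S_0$. For $g'\in\mathrm{Sp}_4(\mathbb R)$,*
$$\mathbb W_{W,f}(gg')=\mathbb W_{W,\omega(g')f}(g).$$

*Proof.* Right translation by $|\nu(g)|^{1/2}t(\operatorname{sgn}\nu(g),1)$ preserves the class of functions $W$. So for convergence we may take $g=1$.

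Write $h=n(x,0)\,z\,t(r)\,k$ with $z^2r_1r_2=1$. By (1), the point $(h^{-1}e,h^{-1}j)$ has squared norm
$$z^2(1+x^2+r_1^2+r_2^2)\ \ge\ z^2x^2+|r_1|^{-1}+|r_2|^{-1}.$$
Hence the integral of $|f|$ over $x$ is
$$\ll_M z^{-1}\big(1+|r_1|^{-1}+|r_2|^{-1}\big)^{-M},$$
with a Schwartz seminorm of $f$ as the implied constant. This gives rapid decay as $r_i\to0$, and (G1) gives rapid decay as $|r_i|\to\infty$. Convergence and continuity follow.

The transformation law under $U(B)$ holds because $q(e)=\langle e,j\rangle=0$ and $q(j)=1$. The law under $m_x$ follows from (1) on substituting $h\mapsto n(x,0)h$. The translation formula is immediate. It gives $K$-finiteness, since $K\cap\mathrm{Sp}_4(\mathbb R)$ has index $2$ in $K$. ∎

## 4. The identity

For $z>0$, $u\in\mathbb R^2$ and $k\in K_H$, define
$$p(z,u,k)=\big(z\,k^{-1}e,\ z^{-1}k^{-1}n(u)^{-1}e^*\big)\in V^2.$$
By (1),
$$\|p(z,u,k)\|^2=z^2+z^{-2}(1+u_1^2)(1+u_2^2)\ \ge\ \max(z^2,z^{-2},|u_1|,|u_2|).\tag{4}$$
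So for $f\in\mathcal S$, the function $f\circ p$ decays faster than any power of $z+z^{-1}+|u_1|+|u_2|$.

**Proposition 2.** *For $f\in\mathcal S$ and $\operatorname{Re}s\gg0$,*
$$
Z(s,\mathbb W_{W,\omega(w)f})=\int \zeta(s,n(u_1)k_1W_1)\,\zeta(s,n(u_2)k_2W_2)\,\eta(z)\chi_s(z^2)\,f(p(z,u,k))\,d^\times z\,du\,dk,\tag{5}
$$
*and both sides converge absolutely.*

The idea is that the unipotent variable in (3) and the variable $x$ in $Z$ impose the equations $d=-1$ and $q=0$ on $V$, each by Fourier inversion. By (1), the solutions of these two equations form exactly the orbit $Ne^*$.

*Proof.* The matrix in the definition of $Z$, multiplied on the right by $w$, equals $wU_{-x/y}\delta(y)$. Rescaling $x$ gives
$$Z(s,\mathbb W_{W,\omega(w)f})=\int_{\mathbb R^\times}\int_{\mathbb R}\mathbb W_{W,f}(wU_x\delta(y))\,\chi_s(y)\,dx\,d^\times y.\tag{6}$$
For $h\in H$, define Schwartz functions on $V$ and on $\mathbb R^3$ by
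$$f_h(v)=f(\nu(h)h^{-1}e,\ h^{-1}v),\qquad \phi_h(a,b,c)=f_h\begin{pmatrix}a&b\\c&-1\end{pmatrix}.$$

*First inversion.* For $v=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ and $\xi\in\mathbb R$, we have $\langle v,j-\xi e\rangle=b+c+\xi d$. So for $h\in H_y$, formulas (1) and (2) give
$$\omega\big(wU_x\delta(y),\,n(\xi,0)h\big)f(e,j)=\int_Vf_h(v)\,\psi\big(xq(v)+b+c+\xi d\big)\,dv.$$
Multiply by $W(n(\xi,0)h)=\psi(\xi)W(h)$ and integrate over $\xi$, that is, over $N_0\backslash N$. Fourier inversion sets $d=-1$. Therefore
$$\mathbb W_{W,f}(wU_x\delta(y))=\int_{N\backslash H_y}W(h)I_h(x)\,dh,\tag{7}$$
where
$$I_h(x)=\int_{\mathbb R^3}\phi_h(a,b,c)\,\psi\big(x(a+bc)+b+c\big)\,da\,db\,dc.$$

*Second inversion.* The partial Fourier transform of $\phi_h$ in $a$ is a Schwartz function of $(x,b,c)$. We may therefore integrate over $x$ with $b,c$ fixed. Fourier inversion sets $a=-bc$, and (1) gives
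$$\int_{\mathbb R}I_h(x)\,dx=\int_{\mathbb R^2}f_h\big(n(b,c)^{-1}e^*\big)\,\psi(b+c)\,db\,dc.$$
Since $N$ fixes $e$, this says that
$$W(h)\int_{\mathbb R}I_h(x)\,dx=\int_NW(nh)\,f_{nh}(e^*)\,dn.\tag{8}$$

Insert (7) into (6), integrate over $x$ first, and apply (8). The interchange is justified below. The result is
$$Z(s,\mathbb W_{W,\omega(w)f})=\int_HW(h)\,f_h(e^*)\,\chi_s(\nu(h))\,dh.\tag{9}$$
For $h=z\,t(r)n(u)k$ we have $f_h(e^*)=f(p(z,u,k))$, which does not depend on $r$. Integrating over $r$ gives (5).

*Convergence.* The right side of (9) converges absolutely for $\operatorname{Re}s\gg0$, by (4) and (G1), because $|W(h)|=|\eta(z)W(t(r)k)|$.

To justify the interchange, take $h=z\,t(r)k$. Then
$$\phi_h(a,b,c)=f\left(zk^{-1}e,\ z^{-1}k^{-1}\begin{pmatrix}a/(r_1r_2)&b/r_1\\c/r_2&-1\end{pmatrix}\right),$$
and the argument of $f$ has norm at least $\max(z,z^{-1})$. Integrating by parts twice in $a$, and then rescaling $a,b,c$, gives
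$$(1+x^2)\,|I_h(x)|\ \ll\ \|\phi_h\|_{L^1}+\|\partial_a^2\phi_h\|_{L^1}\ \ll_M\ (1+r_1^2r_2^2)(z+z^{-1})^{-M}.$$
By (G1), the function $W(h)I_h(x)\chi_s(\nu(h))$ is therefore integrable on $\mathbb R\times(N\backslash H)$ for $\operatorname{Re}s\gg0$. This justifies the interchange and shows that (6) converges absolutely. ∎

## 5. Proof of Theorem B

The translate $n(u)W_i$ need not be $\mathrm O(2)$-finite, so we need a small extension of (G2).

**Lemma 3.** *For $u\in\mathbb R$ and $k\in\mathrm{SO}(2)$, the quotient $\zeta(s,n(u)kW_i)/L(s,\sigma_i\otimes\mu)$ is entire in $s$ and continuous in $(s,u,k)$. For $s$ in a compact set, it is $O((1+|u|)^M)$ for some $M$.*

*Proof.* The translates $kW_i$ span a finite-dimensional space, so we may take $k=1$. Let $X=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)\in\mathfrak{gl}_2$. Then $X^mW_i$ is again $\mathrm O(2)$-finite, and
$$(n(u)W_i)(t(r))=\psi(ur)W_i(t(r)),\qquad (X^mW_i)(t(r))=(i\kappa r)^mW_i(t(r)).$$
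Write $\psi(x)=\sum_{m<M}(i\kappa x)^m/m!+R_M(x)$, where $|R_M(x)|\le|\kappa x|^M$. For $\operatorname{Re}s\gg0$ this gives
$$\zeta(s,n(u)W_i)=\sum_{m<M}\frac{u^m}{m!}\,\zeta(s,X^mW_i)+\int_{\mathbb R^\times}R_M(ur)\,W_i(t(r))\,\chi_s(r)\,d^\times r.$$
By (G1), the last integral converges for $\operatorname{Re}s>C'-M$, with $C'$ independent of $M$. In that region it is holomorphic in $s$, continuous in $(s,u)$, and $O(|u|^M)$ locally uniformly in $s$. Multiply by the entire function $1/L(s,\sigma_i\otimes\mu)$ and apply (G2) to the finite sum. Since $M$ is arbitrary, the lemma follows. ∎

Dividing (5) by $L(s)$ gives
$$\frac{Z(s,\mathbb W_{W,\omega(w)f})}{L(s)}=\int F_s(z,u,k)\,f(p(z,u,k))\,d^\times z\,du\,dk,\tag{10}$$
where
$$F_s(z,u,k)=\eta(z)\chi_s(z^2)\prod_{i=1}^2\frac{\zeta(s,n(u_i)k_iW_i)}{L(s,\sigma_i\otimes\mu)}.$$

**Proof of (i).** By Lemma 3, $F_s$ is continuous and is entire in $s$. It grows at most polynomially in $z$, $z^{-1}$ and $u$, locally uniformly in $s$. By (4), the right side of (10) is therefore entire in $s$. For each $s$, it is also a continuous functional of $f\in\mathcal S$. Since $\omega(w)\mathcal S_0=\mathcal S_0$, this proves (i).

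**Proof of (ii).** By (G2), we can choose $W_1,W_2$ with $F_{s_0}(1,0,1)=1$.

The map $p$ is injective. Indeed, its first component has norm $z$. The matrix $k^{-1}e$ has the form $\ell_1{}^t\ell_2$, where $\ell_i$ is the first column of $k_i^{-1}$. It determines these two unit vectors up to a common sign, so it determines $k\in K_H$. The second component of $p$ then determines $u$. By (4), $p$ is also proper, so it is a homeomorphism onto its image.

Take $f\in C_c^\infty(V^2)$ with $f\ge0$ and $f(e,e^*)>0$, supported close to $(e,e^*)=p(1,0,1)$. Then $\operatorname{Re}F_{s_0}>0$ on the support of $f\circ p$, so the right side of (10) is nonzero at $s_0$. By continuity in $f$ and the density of $\mathcal S_0$, it is nonzero for some $f\in\mathcal S_0$. ∎

## 6. Proof of Theorem A

It suffices to show that $\mathcal W=\mathcal W(\sigma_1,\sigma_2)$. This is the classical unfolding of [HPS], which we include for completeness. We use the notation of §2 over $\mathbb Q$ and $\mathbb A$, and write $\psi$ also for the character of $\mathbb Q\backslash\mathbb A$ that defines the lift.

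By definition, $\Pi$ is spanned by the forms
$$\theta(g)=\int_{H_1(\mathbb Q)\backslash H_{\nu(g)}(\mathbb A)}\varphi(h)\sum_{v_1,v_2\in V(\mathbb Q)}\omega(g,h)f(v_1,v_2)\,dh.$$
Here $\varphi(h)=\varphi_1(h_1)\varphi_2(h_2)$ with factorizable $\varphi_1\in\pi_1$ and $\varphi_2\in\tilde\pi_2$, and $f=f_\infty\otimes f_{\rm fin}$ with $f_\infty\in\mathcal S_0$. The cusp form $\varphi$ decays rapidly, while the series of absolute values has moderate growth. This justifies the rearrangements below.

The Whittaker coefficient $\mathbb W_\theta(g)$ is the integral of $\theta(U(B)m_xg)\psi(-B_{22}-x)$ over $B$ and $x$ modulo rational points. By (2), the integral over $B$ keeps only the pairs with
$$q(v_1)=\langle v_1,v_2\rangle=0,\qquad q(v_2)=1.$$
The terms with $v_1=0$ are unchanged by $m_x$, so the integral over $x$ kills them.

The remaining pairs are linearly independent. By Witt's theorem they form the orbit of $(e,j)$ under $\mathrm O(V)(\mathbb Q)$. Transposition is an isometry of determinant $-1$ fixing $(e,j)$, so they form a single $H_1(\mathbb Q)$-orbit. Its stabilizer is $N_0(\mathbb Q)$. Unfolding, and then substituting $h\mapsto n(x,0)h$, we get
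$$
\begin{aligned}
\mathbb W_\theta(g)&=\int_{\mathbb Q\backslash\mathbb A}\psi(-x)\int_{N_0(\mathbb Q)\backslash H_{\nu(g)}(\mathbb A)}\varphi(h)\;\omega(g,h)f(e,j+xe)\,dh\,dx\\
&=\int_{N_0(\mathbb A)\backslash H_{\nu(g)}(\mathbb A)}W_\varphi(h)\;\omega(g,h)f(e,j)\,dh,
\end{aligned}
$$
where $W_\varphi$ is the product of the Whittaker coefficients of $\varphi_1$ and $\varphi_2$.

Write $W_\varphi=W\otimes W_{\rm fin}$. For $g\in G$, the last integral equals $c\,\mathbb W_{W,f_\infty}(g)$, where $c$ depends only on $W_{\rm fin}$ and $f_{\rm fin}$. The restrictions $\mathbb W_\theta|_G$ span $\mathcal W$, which is nonzero because $\Pi$ is generic. So $c\ne0$ for some choice of finite data. Hence $\mathcal W=\mathcal W(\sigma_1,\sigma_2)$, and Theorem A follows from Theorem B. ∎

## 7. Complements

Nothing in this section is needed for Theorems A and B.

### 7.1. Dependence on parameters

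Let $\sigma_i=\mathrm{Ind}(|\cdot|^{\tau_i}\otimes|\cdot|^{-\tau_i})$, and let $W_i$ be the Jacquet integral of an entire family of $\mathrm O(2)$-finite sections. Such families are stable under $\mathrm O(2)$ and $X$. They satisfy (G1) locally uniformly in $\tau_i\in\mathbb C$, and the quotient in (G2) is entire in $(\tau_i,s)$ [J].

The proofs of Proposition 2, Lemma 3 and (i) use no further properties of these Whittaker functions. Hence (5) holds for all $(\tau_1,\tau_2)\in\mathbb C^2$, and (10) is entire in $(\tau_1,\tau_2,s)$. Together with Theorem B, this gives the extension in [T, §5.1].

### 7.2. Local theta lifts

The theorem also holds for generic local theta lifts that need not be automorphic. The argument is the local analogue of §6; compare Gomez and Zhu [GZ].

**Proposition 4.** *Let $\sigma_1,\sigma_2$ be as in Theorem B and irreducible. Let $\sigma$ be the Casselman–Wallach globalization of $\sigma_1\otimes\sigma_2$. Let $\Sigma$ be an irreducible generic Casselman–Wallach representation of $G$. Suppose there is a nonzero continuous bilinear map $T:\sigma\times\mathcal S\to\Sigma$ such that*
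$$T(h\xi,\omega(g,h)f)=g\,T(\xi,f)\qquad\text{whenever }\nu(g)=\nu(h).$$
*Then the $K$-finite Whittaker model of $\Sigma$ is $\mathcal W(\sigma_1,\sigma_2)$. In particular, it satisfies (i) and (ii).*

*Proof.* Let $\lambda$ be the Whittaker functional of $\Sigma$. The form $\beta=\lambda\circ T$ is $H_1$-invariant. By (2), as a distribution in $f$ it is annihilated by the three functions $q(v_1)$, $\langle v_1,v_2\rangle$ and $q(v_2)-1$.

On the open set $v_1\ne0$, these functions cut out the orbit $N_0\backslash H_1$, and their differentials are independent along it. So on that set $\beta$ is a distribution on the orbit. By Frobenius reciprocity,
$$\beta(\xi,f)=\int_{N_0\backslash H_1}\ell(h\xi)\,f(h^{-1}e,h^{-1}j)\,dh\qquad\text{for }f\in C_c^\infty(\{v_1\neq0\}),$$
where $\ell$ is a continuous $N_0$-invariant functional on $\sigma$. Equivariance under $m_x$ makes $\ell$ a Whittaker functional. Realize $\sigma$ in its Whittaker model. By uniqueness of that model, $\ell(hW)=cW(h)$ for a constant $c$.

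Thus the tempered distribution $E(f)=\beta(W,f)-c\,\mathbb W_{W,f}(1)$ is supported on $v_1=0$. Let $D$ be differentiation in $v_2$ in the direction $v_1$. Equivariance under $m_x$ gives $E(D^mf)=(i\kappa)^mE(f)$. But $D^mf$ vanishes to order $m$ along $v_1=0$, and $E$ has finite order. Taking $m$ large gives $E=0$.

It follows that $\lambda(g\,T(W,f))=c\,\mathbb W_{W,f}(g)$ for all $g\in G$. By density, the vectors $T(W,f)$ with $f\in\mathcal S_0$ span a nonzero $(\mathfrak g,K)$-submodule of $\Sigma$. They therefore span all its $K$-finite vectors, and $c\neq0$. ∎

### 7.3. Entireness of the spinor $L$-function

Let $\Pi'$ be any globally generic cuspidal representation of $\mathrm{GSp}_4(\mathbb A)$, and fix a Hecke character with real component $\mu$. We recall two facts about Novodvorsky's integrals twisted by this character [N, B, T0].

- The global integral of a factorizable cusp form is entire. For $\operatorname{Re}s\gg0$ it equals the product of the local integrals.
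- At each prime $p$, the spinor factor $L_p(s)$ is itself a local integral. For almost all $p$, it is the integral of the spherical vector.

**Corollary 5.** *Suppose $\Pi'_\infty$ is a representation $\Pi_\infty$ as in Theorem A, or a representation $\Sigma$ as in Proposition 4. Then $\Lambda(s)=L(s)\prod_pL_p(s)$ is entire.*

*Proof.* At every prime choose a vector whose integral is $L_p(s)$. For each $K$-finite Whittaker function $\mathbb W$ of $\Pi'_\infty$, the global integral equals
$$\Lambda(s)\cdot\frac{Z(s,\mathbb W)}{L(s)},$$
and it is entire. By (i) and (ii), the second factor is entire and can be chosen nonzero at any given point. So $\Lambda$ continues to an entire function. ∎
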